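\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of the optimal two-term energy asymptotics\\ for the low density Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

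\begin{abstract}
We give a short proof that the ground state energy density of a three-dimensional spin-$1/2$ Fermi gas, with a non-negative, radial, integrable interaction of compact support, equals the free energy density at zero temperature plus $8\pi a\rho_\up\rho_\dn+\mathcal O(\rho^{7/3})$. This is the main theorem of [Giacomelli, arXiv:2410.08904]. For both the lower and the upper bound we fix the positions of one spin component, which leaves a one-body problem for the other. We use no Fock space, Bogoliubov transformation, localization into boxes or cluster expansion. The constant in the lower bound is universal, and that bound also covers hard spheres.
\end{abstract}

\tableofcontents

\section{Introduction}
We study $N$ fermions of spin $1/2$ on the torus $\Lambda=[-L/2,L/2]^3$. Their energy is given by the quadratic form of
\begin{equation}\label{eq:H}
H_N=-\sum_{i=1}^N\Delta_{x_i}+\sum_{i<j}V(x_i-x_j)
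\end{equation}
on $\bigwedge^N L^2(\Lambda;\mathbb C^2)$. We work with the same interactions as \cite{Gia24}.

\begin{assumption}\label{asu:V}
$V$ is the periodization of a radial function $V_\infty\in L^1(\R^3)$, which is non-negative and supported in $\{|x|<R_0\}$ for some $R_0>0$.
\end{assumption}

Let $\mathfrak h(N_\up,N_\dn)$ be the subspace with $N_\sigma$ particles of spin $\sigma$. We regard its elements as functions $\psi(X,Y)$, antisymmetric in the spin-up positions $X=(x_1,\dots,x_{N_\up})$ and, separately, in the spin-down positions $Y=(y_1,\dots,y_{N_\dn})$. If $E_L(N_\up,N_\dn)$ denotes the lowest energy in this subspace, the ground state energy density is
\begin{equation}\label{eq:e}
e(\rho_\up,\rho_\dn)=\lim_{L\to\infty,\ N_\sigma/L^3\to\rho_\sigma}\frac{E_L(N_\up,N_\dn)}{L^3};
\end{equation}
see \cite{Rob,Rue} for the existence of the limit. We are interested in small values of $\rho=\rho_\up+\rho_\dn$.

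For bosons, the leading term of the low density expansion was established in \cite{Dy,LY1}, and the next one in \cite{YY,FS1,FS2}. For fermions with $\rho_\up=\rho_\dn$, Huang and Yang \cite{HY} predicted
\[
e(\rho/2,\rho/2)=\frac35(3\pi^2)^{\frac23}\rho^{\frac53}+2\pi a\rho^2+\frac4{35}(11-2\log2)(9\pi)^{\frac23}a^2\rho^{\frac73}+o(\rho^{\frac73}),
\]
with $a$ the scattering length of $V_\infty$. The first two terms were proved by Lieb, Seiringer and Solovej \cite{LSS}, and again in \cite{FGHP} by means of a quasi-bosonic Bogoliubov transformation. Giacomelli reduced the error to the optimal order $\rho^{7/3}$, first in the upper bound \cite{Gia23} and then in both bounds under Assumption~\ref{asu:V} \cite{Gia24}. An almost optimal upper bound that allows hard cores was obtained by cluster expansion in \cite{Lau}. The third term was derived in \cite{GHNS24,GHNS25} for $V_\infty\in L^2$ and comparable spin densities; see \cite{CWZ} for low temperatures.

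The proofs in \cite{Gia23,Gia24,GHNS24,GHNS25} are set in Fock space. In \cite{Gia24} the Hamiltonian is conjugated with two quasi-bosonic unitaries, and a priori bounds are propagated along both. The lower bound of \cite{GHNS25} avoids these unitaries by completing squares of creation and annihilation operators. In either case, most of the work lies in estimating the many terms produced by normal ordering.

Here we prove the main theorem of \cite{Gia24} by one-body arguments. For the lower bound, the particles of one spin are treated as fixed scatterers for the others. The energy of the scatterers is bounded from below by an explicit classical expression, whose average is controlled by the Pauli principle. For the upper bound we use a Slater determinant in $X$ with orbitals depending on $Y$. The orbitals have a Gram matrix bounded from below by the identity, so the normalization can be discarded in the estimates. Apart from the existence of the limit \eqref{eq:e}, we take from the literature only the basic properties of the scattering solution, stated in \eqref{eq:scatt}. We do not obtain the coefficient of $\rho^{7/3}$.

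Several ingredients have earlier sources. Freezing one spin component, sharing the interaction equally between the two components, and discarding crowded scatterers are ideas of \cite{LSS}. So is the use of the Gram matrix for a Jastrow--Slater state. Lemma~\ref{lem:response} follows the method of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, who treat the off-diagonal part of a density matrix explicitly and the diagonal part by an argument of Rumin \cite{Rum}. Completing a square with the scattering solution is familiar from \cite{FS1,GHNS25}, and low momenta are removed from the scattering solution in \cite{GHNS24}. Remarks~\ref{rem:lower} and~\ref{rem:upper} explain what is added here.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:main} contains the statements and the objects used in the proofs. In Section~\ref{sec:bounds} we prove three lemmas. The lower bound is derived from them in Section~\ref{sec:lower}. The upper bound, which does not depend on these two sections, is proved in Section~\ref{sec:upper}. In Section~\ref{sec:exc} we deduce bounds on the number of excitations.

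\section{Main results}\label{sec:main}

\begin{theorem}[Energy asymptotics]\label{thm:main}
Let $V$ satisfy Assumption~\ref{asu:V}. Then, as $\rho\to0$,
\begin{equation}\label{eq:main}
e(\rho_\up,\rho_\dn)=\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big)+8\pi a\rho_\up\rho_\dn+\mathcal O(\rho^{\frac73}).
\end{equation}
More precisely, there are universal constants $c,C>0$ such that for $R_0^3\rho\le c$ the remainder lies between $-Ca^2\rho^{7/3}$ and $Ca^2\rho^{7/3}+CR_0^2\|V_\infty\|_1\rho^{8/3}$.
\end{theorem}

Equation \eqref{eq:main} is \cite[Theorem 2.1]{Gia24}. No relation between $\rho_\up$ and $\rho_\dn$ is assumed. The proof also controls the excitations of low energy states, for which we need some notation.

\medskip
\noindent\textbf{The Fermi sea.} Let $\Lambda^*=(2\pi/L)\mathbb Z^3$, $f_k(x)=L^{-3/2}e^{ik\cdot x}$ and $\hat G(k)=\int G(x)e^{-ik\cdot x}dx$. We put
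\[
\kappa=(6\pi^2\rho)^{\frac13},\qquad k_F^\sigma=(6\pi^2\rho_\sigma)^{\frac13}\le\kappa,\qquad \cB_\sigma=\{k\in\Lambda^*:|k|\le k_F^\sigma\}.
\]
The limit \eqref{eq:e} may be computed along any sequence, and we always take $N_\sigma=|\cB_\sigma|$. Then, as $L\to\infty$,
\begin{equation}\label{eq:free}
n_\sigma:=\frac{N_\sigma}{L^3}\to\rho_\sigma,\qquad
\frac{E_0}{L^3}:=\frac1{L^3}\sum_\sigma\sum_{k\in\cB_\sigma}|k|^2\to\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big).
\end{equation}
Let $P_\sigma$ and $\Pi$ be the projections in $L^2(\Lambda)$ onto the momenta $k\in\cB_\sigma$ and $|k|\le2\kappa$, respectively. For large $L$,
\begin{equation}\label{eq:count}
n_\sigma\le L^{-3}\tr\Pi\le\kappa^3 .
\end{equation}
By a \emph{density matrix} for spin $\sigma$ we mean an operator $0\le\gamma\le1$ on $L^2(\Lambda)$ with trace $N_\sigma$ and finite kinetic energy. We write $\gamma_{pk}=\langle f_p,\gamma f_k\rangle$. The one-particle reduced density matrices of a normalized $\psi\in\mathfrak h(N_\up,N_\dn)$ of finite energy are of this type, and we denote them by $\gamma^\up,\gamma^\dn$.

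\begin{theorem}[Number of excitations]\label{thm:exc}
Let $V$ satisfy Assumption~\ref{asu:V} and let $A>0$. There is $C_{A,V}$ such that the following holds for small $\rho$ and large $L$. If $\psi\in\mathfrak h(N_\up,N_\dn)$ is normalized and
\[
L^{-3}\langle\psi,H_N\psi\rangle\le\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big)+8\pi a\rho_\up\rho_\dn+A\rho^{\frac73},
\]
then, for $0\le\beta<1$ and each $\sigma$ with $\rho_\sigma>0$,
\[
\sum_{k\notin\cB_\sigma}\gamma^\sigma_{kk}=\sum_{k\in\cB_\sigma}(1-\gamma^\sigma_{kk})\le C_{A,V}L^3\rho^{\frac43},\qquad
\sum_{|k|>k_F^\sigma+(k_F^\sigma)^{1+\beta}}\gamma^\sigma_{kk}\le C_{A,V}L^3\rho^{\frac73}\rho_\sigma^{-\frac{2+\beta}3}.
\]
\end{theorem}

For comparable spin densities these are the bounds of \cite[Theorem 2.2]{Gia24}; see also \cite[Proposition 2.4]{GHNS25}.

\begin{remark}[Hard cores]\label{rem:hc}
The proof of the lower bound applies to every measurable, radial, compactly supported $V_\infty:\R^3\to[0,\infty]$. In particular, it gives the error $-Ca^2\rho^{7/3}$ for hard spheres, an order not reached in \cite{LSS} or in \cite[Remark 2.3]{Gia24}. Our upper bound does require $V_\infty\in L^1$.
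\end{remark}

\subsection{Ingredients of the proof}
From now on we assume $0<\kappa R_0\le1/(32\pi)$. The letter $C$ denotes universal constants. How large $L$ has to be may depend on $\rho_\up$, $\rho_\dn$ and $V_\infty$, but never on a state or on a configuration of particles. We always take $L>2/\kappa$, and identify functions supported in $\{|x|\le 1/\kappa\}$ with their periodizations.

\subsubsection{Excitation energy}
Given a density matrix $\gamma$ for spin $\sigma$, let $\nu(k)=\gamma_{kk}$ for $k\notin\cB_\sigma$ and $\nu(k)=1-\gamma_{kk}$ for $k\in\cB_\sigma$. Set $\eps_\sigma(k)=\big||k|^2-(k_F^\sigma)^2\big|$. Since $\tr(\gamma-P_\sigma)=0$,
\begin{equation}\label{eq:kin}
\tr(-\Delta)(\gamma-P_\sigma)=\sum_k\eps_\sigma(k)\nu(k)\ \ge\ \sum_k\min\{\eps_\sigma(k),\kappa^2\}\,\nu(k)=:\cX_\sigma(\gamma).
\end{equation}
The functional $\cX_\sigma$ is non-negative and affine in $\gamma$.

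\subsubsection{Scattering solution}
Let $\varphi_0$ be the minimizer of $\mathcal E(\phi)=\int_{\R^3}\big(2|\nabla\phi|^2+V_\infty(1-\phi)^2\big)$ over $\phi\in\dot H^1(\R^3)$, and let $g=\frac12V_\infty(1-\varphi_0)$. The function $\varphi_0$ is radial, solves the zero energy scattering equation $-\Delta\varphi_0=g$, and satisfies
\begin{equation}\label{eq:scatt}
\mathcal E(\varphi_0)=8\pi a,\qquad \int g=4\pi a,\qquad 0\le\varphi_0=g*\frac1{4\pi|\cdot|}\le\min\Big\{1,\frac a{|x|}\Big\},\qquad a\le R_0 .
\end{equation}
See \cite[Appendix A]{LY2} and the summary in \cite[Section IV]{LSS}.

\subsubsection{Response kernel}
With $C_0=10^4$, we define on $\R^3$
\begin{equation}\label{eq:K}
K_\sigma(x)=\Big(\frac{n_\sigma}{4\pi|x|}+\frac{C_0\kappa^4}{8\pi}\Big)e^{-\kappa|x|},\qquad
\hat K_\sigma(r)=\frac{n_\sigma}{|r|^2+\kappa^2}+\frac{C_0\kappa^5}{(|r|^2+\kappa^2)^2}.
\end{equation}
This kernel bounds the energy that the Fermi sea can gain by adjusting to an external source (Lemma~\ref{lem:response}).

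\begin{remark}[Comparison with \cite{LSS,FLLS}]\label{rem:lower}
The singular part of $K_\sigma$ is exactly $n_\sigma$ times the Green function of $-\Delta$. Because the method of \cite{FLLS} is used with this sharp constant at high momenta, it produces the scattering length directly. The passage to a soft potential by Dyson's lemma, as in \cite{LSS}, is then unnecessary.
\end{remark}

\subsubsection{Trial state}
By \eqref{eq:scatt}, $\tilde\varphi=(\varphi_0-a\kappa)_+$ is supported in $\{|x|\le1/\kappa\}$. On $\Lambda$ we define the real functions
\begin{equation}\label{eq:F}
\varphi=(1-\Pi)\tilde\varphi,\qquad \varphi_Y(x)=\sum_{j=1}^{N_\dn}\varphi(x-y_j),\qquad F_Y=1-\varphi_Y .
\end{equation}
Two momenta in $\cB_\up$ differ by at most $2\kappa$, so that $P_\up\varphi_YP_\up=0$. Therefore
\begin{equation}\label{eq:gram}
M_Y:=P_\up F_Y^2P_\up=P_\up+P_\up\varphi_Y^2P_\up\ge1\qquad\text{on }\operatorname{Ran}P_\up
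\end{equation}
for every $Y$. Let $D_\sigma$ be the normalized Slater determinant of a real orthonormal basis of $\operatorname{Ran}P_\sigma$; such a basis exists because $\cB_\sigma=-\cB_\sigma$. The trial state is
\begin{equation}\label{eq:trial}
\Psi(X,Y)=\Phi_Y(X)D_\dn(Y),\qquad \Phi_Y(X)=(\det M_Y)^{-\frac12}D_\up(X)\prod_{i=1}^{N_\up}F_Y(x_i).
\end{equation}

\begin{remark}[Comparison with \cite{LSS,Lau}]\label{rem:upper}
With the usual Jastrow factor, $F_Y$ is a product over $j$ and $M_Y\le1$. Controlling the normalization is then the main difficulty, and it is dealt with by small boxes in \cite{LSS} and by a cluster expansion in \cite{Lau}. In \eqref{eq:F} each orbital is changed only by a vector orthogonal to the Fermi sea, as in Thouless' parametrization of Slater determinants \cite{Th}. This reverses the inequality. Normalizing for each $Y$ separately, as in the Born--Oppenheimer ansatz, leaves $Y$ distributed exactly as in the free gas.
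\end{remark}

\section{Useful bounds}\label{sec:bounds}
The first two lemmas concern a single spin component, and we drop the index $\sigma$ in them. The parameter $\delta$ only serves to avoid small denominators in finite volume.

\begin{lemma}[Lattice sums]\label{lem:lattice}
Let $\delta>0$. If $L$ is large, depending also on $\delta$, then for all $r\in\Lambda^*$ with $|r|\le4\kappa$ and all $t\ge0$,
\[
\frac1{L^3}\sum_{k\in\cB,\ k+r\notin\cB}\frac1{|k+r|^2-|k|^2+\delta}\le\frac\kappa4,\qquad
\frac1{L^3}\,\#\{k\in\cB:\eps(k)+\delta\le t\}\le\kappa t .
\]
\end{lemma}

\begin{proof}
The first sum differs from the corresponding integral, with measure $(2\pi)^{-3}dk$, by $\mathcal O(1/L)$ uniformly in $r$. Indeed, the summand and its gradient are uniformly bounded on the domain of integration, whose boundary lies on two spheres of radius $k_F$. In the integral, take $r$ along the first axis. Then $d=|k+r|^2-|k|^2$ depends only on $k_1\in[-k_F,k_F]$. The constraint reads $k_F^2-d<|k|^2\le k_F^2$, so it forces $d>0$ and confines $(k_2,k_3)$ to a set of area at most $\pi d$. Hence the integral is at most $(2\pi)^{-3}2\pi k_F<\kappa/4$.

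In the second bound the set is empty if $t<\delta$. Otherwise it is contained in the shell $k_F^2-t\le|k|^2\le k_F^2$, whose volume is at most $2\pi k_Ft$. The left side is thus at most $\kappa t/(4\pi^2)+\mathcal O(1/L)$, uniformly in $t$, which suffices since $t\ge\delta$.
\end{proof}

\begin{lemma}[Response of the Fermi sea]\label{lem:response}
Let $\delta>0$ and let $L$ be large. For every density matrix $\gamma$ and every real $G\in L^\infty(\Lambda)$,
\begin{equation}\label{eq:response}
\tr(-\Delta)(\gamma-P)+2\re\tr G(\gamma-P)P\ \ge\ \frac12\cX(\gamma)-\frac1{L^3}\sum_{r\in\Lambda^*}\hat K(r)|\hat G(r)|^2-\delta|\cB| .
\end{equation}
\end{lemma}

\begin{proof}
Write $(\gamma-P)P=(1-P)\gamma P-\eta$, where $\eta=P-P\gamma P$ satisfies $0\le\eta\le P$.

\emph{The particle-hole term.} From $\gamma^2\le\gamma$ and $(1-\gamma)^2\le1-\gamma$ we get
\[
\sum_{k\in\cB}|\gamma_{pk}|^2\le\nu(p)\quad(p\notin\cB),\qquad \sum_{p\notin\cB}|\gamma_{pk}|^2\le\nu(k)\quad(k\in\cB).
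\]
For $p\notin\cB$ and $k\in\cB$, let $\tau(p)=\eps(p)-\frac12\min\{\eps(p),\kappa^2\}$ and $\lambda_{pk}=\tau(p)+\frac14(\eps(k)+\delta)$. We sum the inequality $2L^{-3}|\hat G(p-k)||\gamma_{pk}|\le\lambda_{pk}|\gamma_{pk}|^2+L^{-6}|\hat G(p-k)|^2/\lambda_{pk}$ and obtain
\begin{equation}\label{eq:ph}
2|\tr G(1-P)\gamma P|\le\sum_{p\notin\cB}\tau(p)\nu(p)+\frac14\sum_{k\in\cB}(\eps(k)+\delta)\nu(k)+\frac1{L^3}\sum_rS(r)|\hat G(r)|^2,
\end{equation}
where $S(r)=L^{-3}\sum_{k\in\cB,\,k+r\notin\cB}\lambda_{k+r,k}^{-1}$.

Since $\lambda_{pk}\ge\frac14(|p|^2-|k|^2+\delta)$, Lemma~\ref{lem:lattice} gives $S(r)\le\kappa$ for $|r|\le4\kappa$. For $|r|>4\kappa$, put $q=|r|^2-2\kappa^2\ge\frac78|r|^2$. Then $\lambda_{k+r,k}\ge q+2k\cdot r>0$. Averaging the terms $k$ and $-k$, we find
\begin{equation}\label{eq:high}
S(r)\le\frac1{L^3}\sum_{k\in\cB}\frac1{q-4(k\cdot r)^2/q}\le\frac n{|r|^2-7\kappa^2}\le\frac n{|r|^2+\kappa^2}+\frac{16n\kappa^2}{(|r|^2+\kappa^2)^2}\le\hat K(r).
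\end{equation}

\emph{The hole-hole term.} Let $\xi_x=\sum_{k\in\cB}\overline{f_k(x)}f_k$. The density of $\eta$ is $\varrho(x)=\|\eta^{1/2}\xi_x\|^2$. It contains only momenta of size at most $2\kappa$, so $\tr G\eta=\int G_<\,\varrho$ with $G_<=\Pi G$. For $t\ge 0$, let $P_t$ project onto the momenta $k\in\cB$ with $\eps(k)+\delta>t$, and let $\varrho_t(x)=\|\eta^{1/2}P_t\xi_x\|^2$. By $\eta\le1$ and Lemma~\ref{lem:lattice},
\[
\varrho(x)\le2\varrho_t(x)+2\|(P-P_t)\xi_x\|^2\le2\varrho_t(x)+2\kappa t .
\]
Integrating over $0\le t\le16|G_<(x)|$ and dividing by $8$ gives
\[
2|G_<(x)|\varrho(x)\le\frac14\int_0^\infty\varrho_t(x)\,dt+32\kappa\,|G_<(x)|^2 .
\]
We integrate this over $x$ and use $\int\varrho_t=\tr P_t\eta$. The result is
\begin{equation}\label{eq:hh}
2|\tr G\eta|\le\frac14\sum_{k\in\cB}(\eps(k)+\delta)\nu(k)+\frac{32\kappa}{L^3}\sum_{|r|\le2\kappa}|\hat G(r)|^2 .
\end{equation}

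Now subtract \eqref{eq:ph} and \eqref{eq:hh} from the identity in \eqref{eq:kin}. The terms containing $\nu$ add up to at least $\frac12\cX(\gamma)-\delta|\cB|$. The total coefficient of $-L^{-3}|\hat G(r)|^2$ is at most $\hat K(r)$: for $|r|>4\kappa$ this is \eqref{eq:high}, and for $|r|\le4\kappa$ it follows from $33\kappa\le C_0\kappa/17^2\le\hat K(r)$.
\end{proof}

The last lemma bounds a pair energy in which the contribution of each particle is truncated.

\begin{lemma}[Truncated pair energy]\label{lem:crowd}
Let $U\ge0$ be a bounded function on $\Lambda$, let $b>0$, and put $\theta_j(Y)=\min\{b,\sum_{l\ne j}U(y_j-y_l)\}$. For large $L$ and every normalized $\psi\in\mathfrak h(N_\up,N_\dn)$ of finite energy,
\[
\sum_{j=1}^{N_\dn}\langle\psi,\theta_j\psi\rangle\le2\kappa^3N_\dn\int_\Lambda U+\frac{2b}{\kappa^2}\,\cX_\dn(\gamma^\dn).
\]
\end{lemma}

\begin{proof}
Let $\Pi_j$ be $\Pi$ acting on $y_j$. Since $\theta_j\ge0$, the Cauchy--Schwarz inequality gives
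\[
\theta_j\le2\Pi_j\theta_j\Pi_j+2(1-\Pi_j)\theta_j(1-\Pi_j)\le2\sum_{l\ne j}\Pi_jU(y_j-y_l)\Pi_j+2b(1-\Pi_j).
\]
Fix $l$ and $y_l$. As $\psi$ is antisymmetric in the remaining $y_j$, the Pauli principle bounds $\sum_{j\ne l}\Pi_jU(y_j-y_l)\Pi_j$ by $\tr\Pi\,U(\cdot-y_l)\Pi$, which is at most $\kappa^3\int U$ by \eqref{eq:count}. Summing over $l$ yields the first term. The second follows from $\sum_j\langle\psi,(1-\Pi_j)\psi\rangle=\sum_{|p|>2\kappa}\gamma^\dn_{pp}\le\kappa^{-2}\cX_\dn(\gamma^\dn)$.
\end{proof}

\section{The lower bound}\label{sec:lower}
\noindent\textbf{Ideas on the lower bound.} A single fixed scatterer with potential $V/2$ raises the energy of the spin-up Fermi sea by about $4\pi an_\up$. Several scatterers cost less than the sum of these amounts, because they screen each other. We bound the screening by a pair potential $U\ge0$ of range $1/\kappa$. Any scatterer may be deleted, since $V\ge0$, so none of them loses more than $4\pi an_\up$. The total loss then has the form treated in Lemma~\ref{lem:crowd}.

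\subsection{Fixed scatterers}
In this subsection $V_\infty$ is bounded and $a>0$. Let $U\ge0$ be the periodization of $g*K_\up*g$. Its Fourier coefficients are $|\hat g(r)|^2\hat K_\up(r)$. By \eqref{eq:count}, \eqref{eq:scatt} and \eqref{eq:K}, for large $L$,
\begin{equation}\label{eq:U}
U(0)\le n_\up\int g\varphi_0+Ca^2\kappa^4,\qquad \int_\Lambda U=(4\pi a)^2\hat K_\up(0)\le Ca^2\kappa .
\end{equation}
For the first bound we used $e^{-\kappa|x|}\le1$ in $(g*K_\up*g)(0)$; the contribution of the periodic images tends to zero as $L\to\infty$.

\begin{proposition}[Energy of fixed scatterers]\label{pro:fixed}
Let $b=4\pi an_\up$ and let $L$ be large. For every $Y\in\Lambda^{N_\dn}$ and every density matrix $\gamma$ for spin $\up$,
\[
\tr\Big(-\Delta+\frac12\sum_jV(\cdot-y_j)\Big)\gamma\ \ge\ \tr(-\Delta)P_\up+\frac12\cX_\up(\gamma)+\sum_j\big(b-\theta_j(Y)\big)-Ca^2\kappa^7L^3,
\]
with $\theta_j$ as in Lemma~\ref{lem:crowd}.
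\end{proposition}

\begin{proof}
Write $P=P_\up$, $w_j=\frac12V(\cdot-y_j)$ and $g_j=g(\cdot-y_j)$. We use $\gamma\ge\gamma P\gamma$, followed by the pointwise inequality $|u|^2\ge2\re\bar zu-|z|^2$ with $u=\gamma f_k$ and $z=(1-\varphi_0(\cdot-y_j))f_k$. By \eqref{eq:scatt}, this gives
\begin{align}
\tr w_j\gamma\ge\sum_{k\in\cB_\up}\int w_j|\gamma f_k|^2&\ge2\re\tr g_j\gamma P-n_\up\int g(1-\varphi_0)\nonumber\\
&=2\re\tr g_j(\gamma-P)P+b+n_\up\int g\varphi_0 .\label{eq:square}
\end{align}
Let $J=\{j:\theta_j(Y)<b\}$ and $G=\sum_{j\in J}g_j$. For $j\in J$ we have $\theta_j(Y)=\sum_{l\ne j}U(y_j-y_l)$. Since $U\ge0$,
\[
\frac1{L^3}\sum_r\hat K_\up(r)|\hat G(r)|^2=\sum_{j,l\in J}U(y_j-y_l)\le\sum_{j\in J}\big(U(0)+\theta_j(Y)\big).
\]
Use \eqref{eq:square} for $j\in J$, use $\tr w_j\gamma\ge0$ for $j\notin J$, and apply Lemma~\ref{lem:response} with $\delta=a^2\kappa^4$. We obtain
\[
\tr(-\Delta)(\gamma-P)+\sum_j\tr w_j\gamma\ge\frac12\cX_\up(\gamma)+\sum_{j\in J}\Big(b-\theta_j(Y)+n_\up\int g\varphi_0-U(0)\Big)-a^2\kappa^4N_\up .
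\]
The claim follows from \eqref{eq:U} and $N_\sigma\le\kappa^3L^3$, because $b-\theta_j(Y)=0$ for $j\notin J$.
\end{proof}

\subsection{The lower bound: conclusions}

\begin{proposition}[Lower bound]\label{pro:lower}
Let $V$ be as in Assumption~\ref{asu:V} or in Remark~\ref{rem:hc}. For large $L$, every normalized $\psi\in\mathfrak h(N_\up,N_\dn)$ of finite energy satisfies
\begin{equation}\label{eq:lower}
\langle\psi,H_N\psi\rangle\ge E_0+8\pi an_\up n_\dn L^3+\frac14\sum_\sigma\cX_\sigma(\gamma^\sigma)-Ca^2\kappa^7L^3 .
\end{equation}
\end{proposition}

\begin{proof}
For $a=0$ this follows from \eqref{eq:kin}. Let $a>0$, and suppose first that $V_\infty$ is bounded. Dropping the interaction between equal spins, we have $\langle\psi,H_N\psi\rangle\ge I_\up+I_\dn$, where
\[
I_\up=\int\Big(|\nabla_X\psi|^2+\frac12\sum_{i,j}V(x_i-y_j)|\psi|^2\Big)dX\,dY
\]
and $I_\dn$ is the same expression with $\nabla_Y$. Let $\omega(Y)=\int|\psi(X,Y)|^2dX$. Where $\omega(Y)>0$, let $\gamma_Y$ be the one-particle reduced density matrix of $\omega(Y)^{-1/2}\psi(\cdot,Y)$. Then $\int\omega(Y)\gamma_Y\,dY=\gamma^\up$, and $I_\up$ is the $\omega$-average of the left side in Proposition~\ref{pro:fixed} with $\gamma=\gamma_Y$. Since $\cX_\up$ is affine, that proposition, Lemma~\ref{lem:crowd} and \eqref{eq:U} give
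\[
I_\up\ge\tr(-\Delta)P_\up+4\pi an_\up N_\dn+\frac12\cX_\up(\gamma^\up)-\frac{8\pi an_\up}{\kappa^2}\cX_\dn(\gamma^\dn)-Ca^2\kappa^7L^3 .
\]
Here $8\pi an_\up/\kappa^2\le8\pi R_0\kappa\le\frac14$. Adding the same inequality with the spins exchanged proves \eqref{eq:lower}.

For unbounded $V_\infty$, let $a_m\le a$ be the scattering length of $\min\{V_\infty,m\}$. The corresponding minimizers are bounded in $\dot H^1(\R^3)$, so a subsequence converges weakly and almost everywhere to some $\phi$. Weak lower semicontinuity and Fatou's lemma yield $8\pi a\le\mathcal E(\phi)\le\lim_m8\pi a_m$. We may therefore fix $m$, independently of $L$, with $a-a_m\le a^2\kappa$. Replacing $V_\infty$ by $\min\{V_\infty,m\}$ lowers the left side of \eqref{eq:lower}, and changes the term $8\pi an_\up n_\dn L^3$ by at most $8\pi a^2\kappa^7L^3$. The bounded case thus implies the general one.
\end{proof}

\section{The upper bound}\label{sec:upper}
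\noindent\textbf{Ideas on the upper bound.} The identity $\Pi\varphi=0$ is used twice. For fixed $Y$ it gives \eqref{eq:gram}, by which the energy of $\Phi_Y$ is bounded by expressions of degree at most four in $F_Y$. In the average over $Y$, it makes the functions $\varphi(x-y_j)$ centered and uncorrelated.

We first record the properties of $\varphi$. Norms are taken on $\Lambda$, except for those of $\varphi_0$ and $V_\infty$.

\begin{lemma}[Bounds for $\varphi$]\label{lem:phi}
For large $L$ we have $\|\varphi\|_\infty\le C$, $n_\dn\|\varphi\|_2^2\le Ca^2\kappa^2$ and
\[
2\|\nabla\varphi\|_2^2+\int_\Lambda V(1-\varphi)^2\le8\pi a+Ca^2\kappa+Ca^2\kappa^2\|V_\infty\|_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scatt}, $\|\tilde\varphi\|_1\le2\pi a/\kappa^2$ and $\|\varphi\|_2^2\le\|\tilde\varphi\|_2^2\le4\pi a^2/\kappa$. Moreover, $\|\nabla\varphi\|_2\le\|\nabla\tilde\varphi\|_2\le\|\nabla\varphi_0\|_2$. From \eqref{eq:count} we get $\|\Pi\tilde\varphi\|_\infty\le\kappa^3\|\tilde\varphi\|_1\le2\pi a\kappa$, and hence $|\varphi-\varphi_0|\le8a\kappa$ on $\Lambda$. It remains to expand $(1-\varphi)^2\le(1-\varphi_0+8a\kappa)^2$ and to use $\mathcal E(\varphi_0)=\int V_\infty(1-\varphi_0)=8\pi a$.
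\end{proof}

\subsection{Estimates for fixed $Y$}
The Slater determinant $\phi_1\wedge\dots\wedge\phi_m$ of real orthonormal functions has density $\sum_\alpha\phi_\alpha(x)^2$ and pair density $\sum_{\alpha<\beta}\big(\phi_\alpha(x)\phi_\beta(x')-\phi_\beta(x)\phi_\alpha(x')\big)^2$. For $D_\sigma$ the density is $n_\sigma$, and the pair density is
\begin{equation}\label{eq:pair}
\varrho_\sigma^{(2)}(x,x')=n_\sigma^2-\Big(\frac1{L^3}\sum_{k\in\cB_\sigma}\cos k\cdot(x-x')\Big)^2\le n_\sigma^2\min\{1,\kappa^2|x-x'|^2\}.
\end{equation}
Here $|x-x'|$ is the distance on the torus, and we used $1-\cos s\le s^2/2$.

Since $\varphi\in H^1\cap L^\infty$ and $\det M_Y\ge1$, the map $Y\mapsto\Phi_Y$ is $C^1$ with values in $L^2$, and $\Psi\in H^1\cap L^\infty$. As $F_Y$ is symmetric in $Y$, the state $\Psi$ lies in $\mathfrak h(N_\up,N_\dn)$ and has finite energy.

\begin{proposition}[The state $\Phi_Y$]\label{pro:Phi}
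For every $Y$, the function $\Phi_Y$ is normalized. Its density is at most $n_\up F_Y(x)^2$, and its pair density is at most $F_Y(x)^2F_Y(x')^2\varrho^{(2)}_\up(x,x')$. Furthermore,
\begin{equation}\label{eq:grad}
\|\nabla_X\Phi_Y\|^2\le\tr(-\Delta)P_\up+n_\up\|\nabla F_Y\|_2^2,\qquad
\|\nabla_Y\Phi_Y\|^2\le n_\up N_\dn\|\nabla\varphi\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $F=F_Y$. Choose a real orthonormal eigenbasis $v_\alpha$ of $M_Y$, with eigenvalues $\mu_\alpha\ge1$, such that $D_\up=v_1\wedge\dots\wedge v_{N_\up}$. Put $u_\alpha=\mu_\alpha^{-1/2}v_\alpha$. Then the functions $Fu_\alpha$ are orthonormal, and
\[
\Phi_Y=Fu_1\wedge\dots\wedge Fu_{N_\up},\qquad \sum_\alpha u_\alpha(x)^2\le\sum_\alpha v_\alpha(x)^2=n_\up .
\]
Thus $\Phi_Y$ is normalized, and the bounds on both densities follow term by term from $\mu_\alpha\ge1$.

Next, $|\nabla(Fu_\alpha)|^2=|\nabla F|^2u_\alpha^2+\nabla(F^2u_\alpha)\cdot\nabla u_\alpha$. Since $\Delta u_\alpha\in\operatorname{Ran}P_\up$, the integral of the last term is $\langle M_Yu_\alpha,-\Delta u_\alpha\rangle=\langle v_\alpha,-\Delta v_\alpha\rangle$. Summing over $\alpha$ gives the first bound in \eqref{eq:grad}.

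Finally, let $\partial$ be the derivative with respect to one component of one $y_j$. Differentiating \eqref{eq:trial}, we find, for some number $c$,
\[
\partial\Phi_Y=c\,\Phi_Y+\sum_\alpha Fu_1\wedge\dots\wedge(\partial F)u_\alpha\wedge\dots\wedge Fu_{N_\up}.
\]
Replace $(\partial F)u_\alpha$ by its component $\zeta_\alpha$ orthogonal to all the $Fu_\beta$. This only changes $c$, and it makes the terms of the sum orthogonal to each other and to $\Phi_Y$. The new $c$ equals $\langle\Phi_Y,\partial\Phi_Y\rangle$, which vanishes because $\Phi_Y$ is real and normalized for all $Y$. Hence $\|\partial\Phi_Y\|^2=\sum_\alpha\|\zeta_\alpha\|^2\le n_\up\|\partial F\|_2^2$. Summing over all $\partial$ gives the second bound.
\end{proof}

\subsection{The average over $Y$}
Let $\E$ denote the expectation with respect to the probability measure $D_\dn(Y)^2dY$.

\begin{lemma}[Moments of $F_Y$]\label{lem:moments}
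For large $L$ and every $x\in\Lambda$, we have $\E|\nabla F_Y(x)|^2=n_\dn\|\nabla\varphi\|_2^2$, $\E F_Y(x)^4\le C$ and
\[
\E\sum_jV(x-y_j)F_Y(x)^2\le n_\dn\int_\Lambda V(1-\varphi)^2+n_\dn^2\|V_\infty\|_1\|\varphi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $\varphi_j=\varphi(x-y_j)$ and $V_j=V(x-y_j)$ for $1\le j\le N_\dn$. As a function of a single $y_j$, the weight $D_\dn(Y)^2$ contains only momenta of size at most $2\kappa$. It is therefore orthogonal to $\varphi_j$ and to $\nabla\varphi_j$. Consequently, a product has zero expectation whenever some $y_j$ enters it only through one factor $\varphi_j$ or $\nabla\varphi_j$. Expanding the powers, we are left with
\begin{gather*}
\E|\nabla F_Y(x)|^2=\sum_j\E|\nabla\varphi_j|^2,\qquad
\E\varphi_Y(x)^4=\sum_j\E\varphi_j^4+3\sum_{j\ne l}\E\varphi_j^2\varphi_l^2,\\
\E\sum_jV_jF_Y(x)^2=\sum_j\E V_j(1-\varphi_j)^2+\sum_{j\ne l}\E V_j\varphi_l^2 .
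\end{gather*}
We evaluate the single sums with the density $n_\dn$, and bound the double sums using $\varrho_\dn^{(2)}\le n_\dn^2$. This proves the first and the last claim. It also gives $\E\varphi_Y(x)^4\le n_\dn\|\varphi\|_\infty^2\|\varphi\|_2^2+3n_\dn^2\|\varphi\|_2^4\le C$ by Lemma~\ref{lem:phi}, and $F_Y^4\le8+8\varphi_Y^4$.
\end{proof}

\subsection{The upper bound: conclusions}
By Proposition~\ref{pro:Phi}, $\Psi$ is normalized, and the distribution of $Y$ in $\Psi$ is $D_\dn(Y)^2dY$. Since $\langle\Phi_Y,\nabla_Y\Phi_Y\rangle=0$, the kinetic energy has no cross term. By \eqref{eq:grad} and Lemma~\ref{lem:moments},
\[
\|\nabla\Psi\|^2=\tr(-\Delta)P_\dn+\E\big(\|\nabla_X\Phi_Y\|^2+\|\nabla_Y\Phi_Y\|^2\big)\le E_0+2n_\up n_\dn L^3\|\nabla\varphi\|_2^2 .
\]
The interaction between opposite spins contributes at most
\[
n_\up\int_\Lambda\E\sum_jV(x-y_j)F_Y(x)^2\,dx\le n_\up n_\dn L^3\Big(\int_\Lambda V(1-\varphi)^2+n_\dn\|V_\infty\|_1\|\varphi\|_2^2\Big).
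\]
By \eqref{eq:pair}, the Cauchy--Schwarz inequality and $\E F_Y(x)^4\le C$, the interaction between equal spins contributes at most
\[
\frac12\iint V(x-x')\Big(\E\big[F_Y(x)^2F_Y(x')^2\big]\varrho^{(2)}_\up(x,x')+\varrho^{(2)}_\dn(x,x')\Big)dx\,dx'\le CR_0^2\|V_\infty\|_1\kappa^8L^3 .
\]
We add these three bounds and use Lemma~\ref{lem:phi} and $a\le R_0$. For large $L$, this yields
\begin{equation}\label{eq:upper}
E_L(N_\up,N_\dn)\le E_0+8\pi an_\up n_\dn L^3+C\big(a^2\kappa^7+R_0^2\|V_\infty\|_1\kappa^8\big)L^3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Drop the non-negative terms $\cX_\sigma$ in \eqref{eq:lower}. Divide \eqref{eq:lower} and \eqref{eq:upper} by $L^3$ and let $L\to\infty$, using \eqref{eq:free} and $\kappa^3=6\pi^2\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:exc}}\label{sec:exc}
For large $L$, the hypothesis on $\psi$, together with \eqref{eq:free} and \eqref{eq:lower}, implies $\cX_\sigma(\gamma^\sigma)\le C_{A,V}\kappa^7L^3$. The numbers of particles outside and of holes inside $\cB_\sigma$ agree because $\tr\gamma^\sigma=|\cB_\sigma|$. By Lemma~\ref{lem:lattice} with $\delta=\kappa^3$ and $t=2\kappa^3$, at most $2\kappa^4L^3$ momenta in $\cB_\sigma$ have $\eps_\sigma(k)\le\kappa^3$. Since $\eps_\sigma\le\kappa^2$ on $\cB_\sigma$,
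\[
\sum_{k\in\cB_\sigma}(1-\gamma^\sigma_{kk})\le2\kappa^4L^3+\kappa^{-3}\cX_\sigma(\gamma^\sigma)\le C_{A,V}L^3\rho^{\frac43}.
\]
If $\kappa\le1$ and $|k|>k_F^\sigma+(k_F^\sigma)^{1+\beta}$, then $\min\{\eps_\sigma(k),\kappa^2\}\ge(k_F^\sigma)^{2+\beta}$. The second sum in the theorem is therefore at most $(k_F^\sigma)^{-2-\beta}\cX_\sigma(\gamma^\sigma)$, which gives the stated bound. \qed

\end{document}
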